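\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\meas}{meas}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\pk}{\varphi\text{-}p}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\begin{document}
\title{Packing Measure for an Arbitrary L\'evy Process\\ on a Euclidean Space or a Totally Disconnected Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a L\'evy process on $\mathbb R^d$ or on a Vilenkin group, assuming only that it is not compound Poisson. We find a necessary and sufficient condition for its range to have a correct packing gauge. When the condition fails, the packing measure is zero or infinite for every gauge, and a test in terms of the resolvent decides which. On a Vilenkin group a correct gauge exists only if the process can return to its starting point. The results are made explicit for isotropic processes in dimension at least three, and for the stable-like process over an arbitrarily ramified infinite extension of a local field.
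\end{abstract}

\section{INTRODUCTION}

Let $X$ be a L\'evy process with values in a group $G$, which is either $\mathbb R^d$ or a Vilenkin group (a second countable, non-discrete, locally compact, totally disconnected Abelian group). A gauge $\varphi$ is called {\it correct} if the packing measure $\pk(X([0,t]))$ is almost surely positive and finite for all $t>0$. We ask which processes have such a gauge.

The answer is known for several classes. Taylor and Tricot$^{(12)}$, who introduced packing measure, showed that $r^2/\log\log(1/r)$ is correct for Brownian motion when $d\ge3$. For planar Brownian motion (Le Gall and Taylor$^{(6)}$) and for strictly stable processes of index $\alpha<\min(2,d)$ (Taylor$^{(11)}$) the measure is zero or infinite according to an integral test. Graphs of stable processes were treated in Ref. 10. Fristedt and Taylor$^{(2)}$ solved the problem for subordinators, where both kinds of behavior occur; see the survey in Ref. 13. For a general process, the results known to us concern the packing dimension (Refs. 3, 4).

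On Vilenkin groups, Evans$^{(1)}$ found the Hausdorff and packing dimensions of the range, and a correct Hausdorff measure under an additional condition. Kochubei$^{(5)}$ verified that condition for a stable-like process over a tamely ramified infinite extension of a local field. Both dimensions vanish in his example, so that the size of the path is visible only at the level of measures.

In this paper we answer the question for all L\'evy processes on both kinds of groups. Let $B_n$ be the ball of radius $2^{-n}$ in $\mathbb R^d$, or the $n$-th member of a basic chain of compact open subgroups. Put
$$
u_n(\lambda)=\int_0^\infty e^{-\lambda s}\,\Pb\{X_s\in B_n\}\,ds,\qquad u_n=u_n(1),\qquad \rho_n(\lambda)=\frac{u_n(\lambda)}{u_n}.
$$
We assume that $u_n\to0$. This leaves out only compound Poisson processes, for which $X([0,t])$ is finite.

We call a sequence $t_n\ge0$ {\it negligible} if there are integers $m_i$ and numbers $\lambda_i\ge1$ such that
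\begin{equation}\label{neg}
\sum_i\rho_{m_i}(\lambda_i)^2<\infty,\qquad t_n\le\max_{i:\ m_i\ge n}u_n(\lambda_i)\quad\text{for all large }n.
\end{equation}
This property depends only on the resolvent. It holds whenever $\sum(t_n/u_n)^2<\infty$. In general one term of the series in (\ref{neg}) may serve a long block of strongly correlated scales.

Let $F_n$ be the distribution function of the time spent in $B_n$ before an independent exponential time of mean 1. One always has $F_n(t)\le Ct/u_n$. For $0<\delta<1/2$ we mark the point where this linear bound ceases to be sharp:
\begin{equation}\label{ell}
\ell_n(\delta)=\sup\{t\ge0:\ F_n(t)\le\delta\min(1,t/u_n)\}.
\end{equation}
Finally, we say that $X$ {\it returns} if, for some $0<a<b$, the closure of $X([a,b])$ contains $0$ with positive probability.

Our main result (Theorem 1, Section 6) is as follows. {\it A correct gauge exists if and only if either $X$ returns, or the sequence $\ell_n(\delta)$ is non-negligible for every $\delta$. In the remaining case the packing measure is zero for every negligible gauge and infinite for every other gauge.}

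On a Vilenkin group $\ell_n(\delta)=0$, so the answer is complete in terms of returns and the resolvent. For an isotropic process in $\mathbb R^d$, $d\ge3$, the criterion becomes a simple condition on the L\'evy measure (Corollary 3). For a general process in $\mathbb R^d$ it involves the functions $F_n$, which we do not express through the characteristic exponent. When a correct gauge exists we construct one, but we do not describe all of them.

We follow Ref. 12 in studying the lower density of the occupation measure through two independent sojourn times, and Ref. 8 in estimating hitting probabilities by mean sojourn times. The main new steps are a bound for packings that use many scales at once (Section 3), and a second moment estimate whose convergence is deduced from that same bound (Section 4). In Section 5 we show that in $\mathbb R^d$ a failure of the linear bound forces an abrupt fall of $F_n$ at a nearby scale.

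\section{PRELIMINARIES}

{\bf 2.1.} In $\mathbb R^d$ let $B(r)$ be the closed Euclidean ball of radius $r$ about $0$, and let $r_n=2^{-n}$, $B_n=B(r_n)$, $aB_n=B(ar_n)$. In a Vilenkin group let $B_0\supset B_1\supset\ldots$ be compact open subgroups forming a base at $0$; here we put $d=0$ and $aB_n=B_n$ for all $a>0$. In both cases $aB_n+bB_n=(a+b)B_n$, and $aB_n$ is covered by $C(1+a/b)^d$ translates of $bB_n$. We call $n$ the {\it level} of the ball $x+B_n$. Haar measure is denoted by $|\cdot|$ or $dw$. Positive constants $c,C$ depend only on $d$ unless we say otherwise.

A {\it gauge} on $\mathbb R^d$ is a positive non-decreasing function with $\varphi(0+)=0$ and $\varphi(2r)/\varphi(r)$ bounded; we write $\varphi_n=\varphi(r_n)$. A gauge on a Vilenkin group is a positive non-increasing sequence $\varphi_n\to0$. The premeasure of a set $E$ is
$$
P_0(E)=\lim_{N\to\infty}\sup\sum_i\varphi_{n_i},
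$$
where the supremum is over finite families of disjoint balls $x_i+B_{n_i}$ with $x_i\in E$, $n_i\ge N$. Then $\pk(E)=\inf\{\sum P_0(E_j):E\subset\bigcup E_j\}$. In $\mathbb R^d$ the use of dyadic radii changes the usual packing measure by at most a bounded factor.

\medskip
{\bf 2.2.} The process starts at $0$ and has right-continuous paths with left limits. Let $\zeta$ be an independent exponential time of rate 1. For $\lambda\ge1$, let $\zeta_\lambda$ be the minimum of $\zeta$ and a further independent exponential time of rate $\lambda-1$. These times are included in the filtration. Put
$$
\mu_s(A)=\meas\{v<\min(s,\zeta):X_v\in A\},\qquad \mu=\mu_\infty,\qquad R=X([0,\zeta)).
$$
Let $U^\lambda=\Eb\mu_{\zeta_\lambda}$, and let $p^\lambda(A)$ be the probability of visiting $A$ before $\zeta_\lambda$. We omit the index $\lambda=1$. Thus $u_n(\lambda)=U^\lambda(B_n)$ and $F_n(t)=\Pb\{\mu(B_n)\le t\}$. The function $u_n(\lambda)\le1/\lambda$ is continuous and strictly decreasing.

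For $A=aB_n$, the strong Markov property at the entrance time of $w+A$ gives
\begin{equation}\label{hit}
U^\lambda(w+A)\le p^\lambda(w+A)U^\lambda(2A),\qquad p^\lambda(w+A)U^\lambda(A)\le U^\lambda(w+2A).
\end{equation}
By covering, it follows that
\begin{equation}\label{dbl}
U^\lambda(w+aB_n)\le C(1+a/b)^d\,U^\lambda(bB_n).
\end{equation}
We use (\ref{dbl}) without comment to multiply radii by fixed constants. Integrating (\ref{hit}), we get for $n\le m$
\begin{equation}\label{vol}
\int_{B_n}p^\lambda(w+B_m)\,dw\asymp|B_m|\frac{u_n(\lambda)}{u_m(\lambda)},\qquad \int_Gp(w+B_m)\,dw\asymp\frac{|B_m|}{u_m}.
\end{equation}
The upper bound in the first relation holds also for translates of $B_n$. Since $p^\lambda$ decreases in $\lambda$, for $n\le m$ and $\lambda\ge\lambda'$ we have
\begin{equation}\label{mon}
\frac{u_n(\lambda)}{u_m(\lambda)}\le C\frac{u_n(\lambda')}{u_m(\lambda')};\qquad\text{in particular,}\quad\rho_n(\lambda)\le C\rho_m(\lambda).
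\end{equation}
The Markov property and (\ref{dbl}) also give $\Eb\mu_{\zeta_\lambda}(B_n)^2\le Cu_n(\lambda)^2$. Hence there is a constant $L_0\ge2$ such that, for $1/8\le a\le1$,
\begin{equation}\label{sec}
\begin{gathered}
\Eb\big[\mu_{\zeta_\lambda}(aB_n);\ \mu_{\zeta_\lambda}(B_n)\le(L_0-1)u_n(\lambda)\big]\ge cu_n(\lambda),\\
\Pb\{\mu_{\zeta_\lambda}(aB_n)\ge cu_n(\lambda)\}\ge c.
\end{gathered}
\end{equation}

\begin{lem}\label{small}
For a ball $A=aB_n$, a stopping time $\Theta$, and $t\ge0$,
$$
\Pb\{\mu(A)\le\mu_\Theta(A)+t\}\le C\,\frac{\Eb\mu_\Theta(A)+t}{U(A)},\qquad
\Pb\{\mu_{\zeta_\lambda}(A)\le t\}\le\frac{Ct}{U^\lambda(A)}.
$$
\end{lem}

{\it Proof}. Let $M=\sup_wU(w+\frac12A)\ge cU(A)$. By the strong Markov property at the entrance time, the supremum may be restricted to $w\in\frac12A$. For such $w$ we have $w+\frac12A\subset A$. Let $\Theta'$ be the time at which $\mu_s(A)$ first exceeds $\mu_\Theta(A)+t$. Splitting the path at $\Theta'$, we obtain
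$$
M\le\Eb\mu_\Theta(A)+t+M\,\Pb\{\Theta'<\infty\}.
$$
This is the first inequality. The second is the same argument with $\Theta=0$ and lifetime $\zeta_\lambda$. $\quad\blacksquare$

\medskip
{\bf 2.3.} Consider the probability measure $\Eb\int_0^\zeta(\cdot)\,ds$, which selects a path together with a time $s$. Let $A$ run over the balls centered at $0$. By time reversal and the Markov property, under this measure the {\it past} and {\it future} sojourn times
$$
\mu_s(X_s+A)\quad\text{and}\quad(\mu-\mu_s)(X_s+A)
$$
form two independent copies of the family $\mu(A)$. We write $\mu'$ for an independent copy of $\mu$.

\begin{lem}\label{dens}
Let $\vartheta=\liminf(\mu(B_n)+\mu'(B_n))/\varphi_n$. If $\vartheta\le a$ almost surely, then almost surely $\pk(X([0,t]))\ge t/a$ for all $t$. If $\vartheta<\infty$ almost surely, then these measures are positive for all $t>0$.
\end{lem}

{\it Proof}. Let $a'>a$ and $E=\{x:\liminf\mu(x+B_n)/\varphi_n<a'\}$. The Vitali covering theorem for Radon measures says that a family of closed balls, containing arbitrarily small balls centered at each point of a set, has a disjoint subfamily covering $\mu$-almost all of that set (Ref. 7, Theorem 2.8). On a Vilenkin group this follows by taking maximal balls. Thus $a'P_0(E')$ is at least the outer $\mu$-measure of $E'$ for each $E'\subset E$, and the same is then true of $a'\,\pk(E')$.

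If $\vartheta\le a$, time reversal shows that $E$ has full $\mu$-measure. Since $\mu(X([0,t]))\ge\min(t,\zeta)$, and $\zeta$ is independent of $X$ and unbounded, the first assertion follows. For the second, use all integers $a'$. $\quad\blacksquare$

\medskip
For the same reason, if $\pk(R)$ is almost surely zero, or finite, then so is $\pk(X([0,t]))$ for all $t$.

\begin{lem}\label{01}
If $X$ does not return, the tail $\sigma$-algebra of the sequence $(\mu(B_n),\mu'(B_n))$ is trivial.
\end{lem}

{\it Proof}. For each $\varepsilon>0$, almost surely $\mu(B_n)=\meas\{s\le\varepsilon:X_s\in B_n\}$ for all large $n$, and similarly for $\mu'$. Apply Blumenthal's zero-one law to the pair of processes. $\quad\blacksquare$

\medskip
{\bf 2.4.} We shall need the following stability properties of (\ref{neg}).

\begin{lem}\label{stab}
A negligible sequence satisfies $t_n/u_n\to0$. Negligibility is preserved by decreasing the terms, by taking the maximum of two sequences, by multiplication by a constant, and, in $\mathbb R^d$, by a shift of the index.
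\end{lem}

{\it Proof}. The first assertion follows from (\ref{mon}), and the next two are clear. To multiply by $L>1$, replace $\lambda_i$, for large $i$, by $\lambda_i'\le\lambda_i$ with $\rho_{m_i}(\lambda_i')=CL\rho_{m_i}(\lambda_i)$. By (\ref{mon}), $u_n(\lambda_i')\ge Lu_n(\lambda_i)$ for $n\le m_i$. For a shift, replace $m_i$ by $m_i+1$ if necessary, and use (\ref{dbl}). $\quad\blacksquare$

\section{UPPER BOUNDS}

{\bf 3.1.} The next estimate bounds all packings by balls of small mass, however many levels they use. We show that such a ball contains a large set of points which the path was very likely to visit but has almost missed.

\begin{prop}\label{block}
Let $L\ge1$ and $L\rho_m(\lambda)\le c$. There is a random variable $Z$ with $\Eb Z\le CL\rho_m(\lambda)^2$ such that $\sum_iu_{n_i}(\lambda)\le Z$ for every finite family of disjoint balls $x_i+\frac14B_{n_i}$ satisfying
$$
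x_i\in R,\qquad n_i\le m,\qquad\mu(x_i+\tfrac14B_{n_i})\le Lu_{n_i}(\lambda).
$$
\end{prop}

{\it Proof}. Put $\beta=\frac1{32}B_m$, $t=C_1Lu_m(\lambda)$, and
$$
g(w)=\Pb\{\mu(w+\beta)\le t\},\qquad H=\{w:g(w)\le C_2t/u_m\}.
$$
The constant $C_2$ will be chosen first, and then $C_1\ge1$. The hypothesis allows us to assume that $C_2t/u_m\le1/2$.

Fix $n\le m$ and let $A=\frac18B_n$. Let $\Theta$ be the minimum of $\zeta_\lambda$ and the time at which $\mu_s(A)$ reaches $L_0u_n(\lambda)$. Let $\nu$ be the restriction of $\Eb\mu_\Theta$ to $A$. By (\ref{sec}), $\nu(A)\ge cu_n(\lambda)$. By the Markov property and Lemma \ref{small},
\begin{align*}
\int g(-w)\,\nu(dw)&=\Eb\int_0^\Theta\mathbf 1\{X_s\in A,\ (\mu-\mu_s)(\beta)\le t\}\,ds\\
&\le L_0u_n(\lambda)\,\Pb\{\mu(\beta)\le\mu_{\zeta_\lambda}(\beta)+t\}\le Cu_n(\lambda)\,t/u_m.
\end{align*}
If $C_2$ is large, there is therefore a compact set $H_n\subset H\cap A$ with $U^\lambda(-H_n)\ge cu_n(\lambda)$. Put $E_n=H_n+\beta$. Since
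$$
|\beta|\,U^\lambda(-H_n)\le\int_{-E_n}U^\lambda(w+\beta)\,dw\le Cu_m(\lambda)|E_n|,
$$
we have
\begin{equation}\label{En}
|E_n|\ge c|B_m|\,u_n(\lambda)/u_m(\lambda),\qquad E_n+2\beta\subset\tfrac14B_n.
\end{equation}

Let $E=\bigcup_{n\le m}E_n$ and $W=\{w\in R+E:\mu(w+2\beta)\le t\}$. At the entrance time $\sigma$ of $w-E$, the ball $w+2\beta$ contains $X_\sigma+w'+\beta$ for some $w'\in H$. The subsequent sojourn in $w+2\beta$ therefore exceeds $t$, except with probability at most $C_2t/u_m\le1/2$. Hence
$$
p(w-E)\le2p(w+2\beta),\qquad\Pb\{w\in W\}\le(C_2t/u_m)\,p(w-E).
$$
By (\ref{vol}), $\Eb|W|\le Ct|B_m|/u_m^2$.

Now let $x+\frac14B_n$ belong to the family. By Fubini's theorem,
$$
t\,|(x+E_n)\setminus W|\le\int_{x+E_n}\mu(w+2\beta)\,dw\le|2\beta|\,Lu_n(\lambda).
$$
For large $C_1$, (\ref{En}) shows that at least half of $x+E_n$ lies in $W$. The sets $x_i+E_{n_i}$ are disjoint, so we may take $Z=Cu_m(\lambda)|W|/|B_m|$. $\quad\blacksquare$

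\begin{prop}\label{zero}
If the sequence $\varphi_n$ is negligible, then $\pk(R)=0$ almost surely.
\end{prop}

{\it Proof}. Fix $L\ge1$. In any packing of $R$, the balls with $\mu(x+B_n)>L\varphi_n$ contribute at most $\zeta/L$. Assign each remaining ball to a pair $(m_i,\lambda_i)$ serving its level in (\ref{neg}). If all the levels are large, only pairs with $i\ge i_0$ occur, where $i_0$ is as large as we like. By Proposition \ref{block}, $P_0(R)\le\zeta/L+\sum_{i\ge i_0}Z_i$, where $\sum\Eb Z_i<\infty$. Let $i_0\to\infty$ and then $L\to\infty$. $\quad\blacksquare$

\medskip
{\bf 3.2.} A simpler form of the same argument settles the case of a returning process.

\begin{prop}\label{ret}
If $X$ returns, then $\varphi_n=u_n$ is a correct gauge.
\end{prop}

{\it Proof}. In $\mathbb R^d$ we take $\varphi(r)=U(B(r))$, which is a gauge by (\ref{dbl}). By Fatou's lemma $\Eb\vartheta\le2$, so Lemma \ref{dens} gives positivity.

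For the upper bound we allow constants to depend on $X$, and keep the notation $\beta$, $A$. There are $\varepsilon,q>0$ such that $X$ visits $\beta$ during $[\varepsilon,\zeta)$ with probability at least $2q$, whatever $m$ is. Fix $\lambda$ with $\Pb\{\zeta_\lambda>\varepsilon\}\le q/2$. By (\ref{mon}), $u_n(\lambda)\ge cu_n$. Lemma \ref{small} now shows that, with probability at least $q$, the process spends time at least $cu_n$ in $A$ before $\zeta_\lambda$ and visits $\beta$ during $[\zeta_\lambda,\zeta)$. Consequently
$$
\int_Ap(-w+\beta)\,U(dw)\ge c'u_n.
$$
For $H=\{w:p(w+\beta)\ge c'/2\}$ this gives $U(A\cap(-H))\ge c'u_n/2$.

Construct $E_n$ and $E$ as before. Then (\ref{En}) holds with $\lambda=1$, and $p(w-E)\le Cp(w+2\beta)$. Thus every packing of $R$ with levels at most $m$ satisfies
$$
\sum u_{n_i}\le Z_m:=Cu_m|R+E|/|B_m|,\qquad\Eb Z_m\le C.
$$
Hence $P_0(R)\le\liminf Z_m<\infty$ almost surely. $\quad\blacksquare$

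\section{LOWER BOUNDS}

{\bf 4.1.} In this section we fix $0<\delta<1$ and a sequence $t_n\ge0$ such that
\begin{equation}\label{lin}
F_n(t_n)\ge\delta\min(1,\psi_n),\qquad\text{where }\psi_n=t_n/u_n.
\end{equation}
We study the events $A_n=\{\mu(B_n)\le t_n,\ \mu'(B_n)\le t_n\}$. For levels with $0<\psi_n<1$, define $\lambda_n$ by $u_n(\lambda_n)=t_n$, and put
$$
b(n,m)=\rho_m(\lambda_n),\qquad n\le m.
$$

\begin{lem}\label{corr}
For $n<m$,
$$
\Pb\{\mu(\tfrac12B_n)\le2t_n,\ \mu(B_m)\le t_m\}\le C\,\psi_n\psi_m/b(n,m).
$$
\end{lem}

{\it Proof}. By time reversal, the probability equals $\Eb\meas\mathcal T$, where $\mathcal T$ is the set of $s<\zeta$ with
$$
\mu_s(X_s+\tfrac12B_n)\le2t_n,\qquad\mu_s(X_s+B_m)\le t_m.
$$
Fix $w$, put $D=w+\frac18B_n$, $D'=w+\frac14B_n$, and let
$$
R_w=\{X_s:\ s<\zeta,\ X_s\in D,\ \mu_s(D')\le2t_n\}.
$$
If $s\in\mathcal T$ and $X_s\in D$, then $X_s\in R_w$. For each $v$, the times $s\in\mathcal T$ with $X_s\in v+\frac12B_m$ have measure at most $t_m$. Integrating in $v$, we find
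\begin{equation}\label{TD}
\meas\{s\in\mathcal T:X_s\in D\}\le t_m\,|R_w+\tfrac12B_m|\big/|\tfrac12B_m|.
\end{equation}

Divide the path into rounds. A round starts at the first visit to $D$ after the previous round. It ends at $\zeta$ or at the next ring of an independent Poisson clock of rate $\lambda_n-1$. By (\ref{sec}), a round adds at least $ct_n$ to the sojourn in $D'$ with conditional probability at least $c$. So the mean number of rounds started while $\mu_s(D')\le2t_n$ is at most $Cp(D)$.

Every point of $R_w$ is visited in such a round. By (\ref{vol}), each round contributes on average at most $C|B_m|t_n/u_m(\lambda_n)$ to $|R_w+\frac12B_m|$. Thus the mean of (\ref{TD}) is at most $Cp(D)\,t_nt_m/u_m(\lambda_n)$. Integrate in $w$, divide by $|\frac18B_n|$, and use (\ref{vol}) again. $\quad\blacksquare$

\medskip
{\bf 4.2.} Call a set of levels with $0<\psi_n<1$ a {\it $K$-chain} if $b(n,m)>K\psi_m$ for any two of its members $n<m$. We always take $K\ge1$, so that $\lambda_n$ increases along a chain. The next lemma says that $b$ grows at least linearly.

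\begin{lem}\label{grow}
There are $K_0,c_\delta>0$, depending only on $d$ and $\delta$, with the following property. If $n_1<\ldots<n_j$ is a $K$-chain, $K\ge K_0$, and $z<\psi_{n_i}\le2z$ for all $i$, then
$$
b(n_1,n_j)\ge c_\delta\min(1,jz).
$$
\end{lem}

{\it Proof}. By (\ref{mon}) we may drop the last members of the chain and assume that $jz\le1$. We prove by induction on $j$ that $b:=b(n_1,n_j)\ge c_1jz$, where $c_1$ is a small multiple of $\delta^2$. The case $j=1$ is clear. We may also assume that $b$ is less than a small constant depending on $d$.

Let $\mathcal T_i$ be the set of $s<\zeta$ at which the past and future sojourns in $X_s+B_{n_i}$ are both at most $t_{n_i}$, while
\begin{equation}\label{excl}
\mu(X_s+\tfrac12B_{n_k})>2t_{n_k}\qquad\text{for all }k<i.
\end{equation}
By time reversal, (\ref{lin}) and Lemma \ref{corr},
$$
\Eb\meas\mathcal T_i\ge\delta^2z^2-Cz^4\sum_{k<i}b(n_k,n_i)^{-2}.
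$$
Here always $b(n_k,n_i)\ge Kz$. By induction, $b(n_k,n_i)\ge c_1(i-k)z$ unless $(k,i)=(1,j)$. The subtracted term is thus at most $Cz^2/(c_1K)$. For $K\ge K_0$ we get $\Eb\meas\mathcal T_i\ge\delta^2z^2/2$.

For each $i$ choose a maximal family of disjoint balls $X_s+\frac14B_{n_i}$, $s\in\mathcal T_i$. The doubled balls cover $X(\mathcal T_i)$ and have mass at most $2t_{n_i}$ each. So the family has at least $\meas\mathcal T_i/(4zu_{n_i})$ members. Balls from different families are also disjoint. Indeed, if the ball at $s\in\mathcal T_i$ met the ball at $s'\in\mathcal T_k$, $k<i$, then $X_s+\frac12B_{n_k}\subset X_{s'}+B_{n_k}$, contrary to (\ref{excl}).

Put $\lambda=\lambda_{n_1}$. We have $z<\rho_{n_i}(\lambda)\le Cb$ for all $i$. Hence each chosen ball of level $n_i$ has mass at most $4zu_{n_i}\le4u_{n_i}(\lambda)$. For $y=z,2z,4z,\ldots$, let $j(y)$ be the number of indices with $y<\rho_{n_i}(\lambda)\le2y$. Apply Proposition \ref{block} to the corresponding balls, with $L=4$ and with $m$ the largest of their levels. It gives
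$$
j(y)\,y\,\delta^2z/8\le Cy^2.
$$
Summing the resulting bound for $j(y)$ over $y\le Cb$, we obtain $j\le Cb/(\delta^2z)$. The constant $C$ does not depend on $c_1$, so the induction is complete. $\quad\blacksquare$

\begin{prop}\label{div}
Suppose that the sequence $t_n$ satisfies (\ref{lin}) and is not negligible. Then there is $a>0$ such that for every $N$ one can find a finite set $V$ of levels $n\ge N$ with
$$
\Pb\Big(\bigcup_{n\in V}A_n\Big)\ge\frac12\sum_{n\in V}F_n(t_n)^2\ge a.
$$
\end{prop}

{\it Proof}. If $\limsup\psi_n>0$, take $V$ to be a single level. Assume that $\psi_n\to0$, and fix $K\ge K_0$. We disregard the levels with $t_n=0$ and the finitely many with $K\psi_n\ge1$. Say that two levels $n<m$ {\it overlap} if $b(n,m)\le K\psi_m$. Go through the levels in order of decreasing $\psi_n$, keeping each one that overlaps none of those already kept. This produces a $K$-chain $\mathcal M$. We claim that
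\begin{equation}\label{chain}
\sum_{n\in\mathcal M}\psi_n^2=\infty.
\end{equation}

Fix $n\in\mathcal M$, and consider the levels $l$ that overlap $n$ and have $\psi_l\le\psi_n$. Define $\lambda^*$ by $\rho_n(\lambda^*)=K\psi_n$. If $l<n$, then $\lambda_l\ge\lambda^*$, so $t_l\le u_l(\lambda^*)$. The same bound holds for $n$ itself. If $l>n$, then by (\ref{mon})
$$
c\psi_l\le c\psi_n\le\rho_l(\lambda_n)\le K\psi_l\le K\psi_n.
$$
There are only finitely many such $l$, because $\psi_l\to0$. Each satisfies $t_l\le Cu_l(\lambda_n)$, and the largest one, $m$, has $\rho_m(\lambda_n)\le K\psi_n$. The pairs $(n,\lambda^*)$ and $(m,\lambda_n)$ thus serve all these levels for the sequence $t_l/C$, and add at most $2K^2\psi_n^2$ to the series in (\ref{neg}). If (\ref{chain}) failed, $t_n$ would be negligible by Lemma \ref{stab}.

Let $V\subset\mathcal M$ be finite and $S=\sum_{n\in V}\psi_n^2$. By Lemma \ref{corr},
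$$
\sum_{n<m}\Pb(A_n\cap A_m)\le C\sum_{n<m}\psi_n^2\psi_m^2\,b(n,m)^{-2},
$$
where both levels run over $V$. The pairs with $b(n,m)\ge cc_\delta$ contribute at most $C_\delta S^2$. In each remaining pair, let $k$ be the level with the larger value of $\psi$, let $l$ be the other one, and write $b$ for the corresponding $b(n,m)$. By (\ref{mon}) and the chain property, $b\ge c\psi_k$ and $b\ge K\psi_l$. Hence $b\ge c(K\psi_k\psi_l)^{1/2}$.

For fixed $k$ and for $y$ less than a small multiple of $c_\delta$, there are at most $C_\delta y/z$ levels $l$ with $z<\psi_l\le2z$ and $b\le y$. To see this, let $l_1<\ldots<l_j$ be those on one side of $k$. If they lie to the right, $b(l_1,l_j)\le b(k,l_j)\le y$. If they lie to the left, $b(l_1,l_j)\le Cb(l_1,k)\le Cy$. In both cases Lemma \ref{grow} applies. Summing over dyadic $z$ and $y$, we find
$$
\sum_l\frac{\psi_l^2}{b^2}\le C_\delta\sum_{z\le\psi_k}\ \sum_{y\ge c(K\psi_kz)^{1/2}}\frac zy\le C_\delta K^{-1/2}.
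$$
Therefore
$$
\sum_{n<m}\Pb(A_n\cap A_m)\le C_\delta(K^{-1/2}S+S^2),\qquad\sum_{n\in V}\Pb(A_n)=\sum_{n\in V}F_n(t_n)^2\ge\delta^2S.
$$
Choose $K$ large and $S_0>0$ small. By (\ref{chain}), there are sets $V$ of arbitrarily large levels with $S_0\le S\le2S_0$. Bonferroni's inequality completes the proof. $\quad\blacksquare$

\section{LOWER TAIL OF THE SOJOURN TIME}

{\bf 5.1.} Throughout this section $G=\mathbb R^d$. We first relate $F_n$ to the frequency with which the path enters places where it has spent little time.

\begin{lem}\label{entr}
Let $0<s\le u_n$ and $a\ge1$. Let $\sigma_w$, $w\in\mathbb R^d$, be stopping times such that on the event $\{\sigma_w<\zeta\}$
$$
\|X_{\sigma_w}-w\|\le ar_n,\qquad\mu_{\sigma_w}(X_{\sigma_w}+B_n)\le s.
$$
Then
$$
s\int\Pb\{\sigma_w<\zeta\}\,dw\le C(ar_n)^dF_{n+1}(L_0s).
$$
\end{lem}

{\it Proof}. Apply (\ref{sec}) after $\sigma_w$, with $u_n(\lambda)=s$. On average the process then spends time at least $cs$ in $X_{\sigma_w}+B_{n+1}$ while its total sojourn in $X_{\sigma_w}+B_n$ is at most $L_0s$. At each such time $v$,
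$$
\mu_v(X_v+B_{n+1})\le L_0s,\qquad\|X_v-w\|\le2ar_n.
$$
Integrate in $w$ and use time reversal. $\quad\blacksquare$

\begin{lem}\label{one}
Let $0<t\le u_{n+1}$. The number of disjoint balls $x+B_n$ with $x\in R$ and $\mu(x+B_n)\le t$ is bounded by a random variable of mean at most $Ct^{-1}F_{n+2}(L_0t)^2$.
\end{lem}

{\it Proof}. Let $\sigma_w$ be the entrance time of $w+B_{n+2}$. If $x+B_n$ is one of the balls and $w\in x+B_{n+2}$, then $\sigma_w<\zeta$ and $X_{\sigma_w}+B_{n+1}\subset x+B_n$. So the sojourns in $X_{\sigma_w}+B_{n+1}$ before and after $\sigma_w$ are both at most $t$. The condition on the future has conditional probability $F_{n+1}(t)\le F_{n+2}(L_0t)$. By Lemma \ref{entr}, the set of $w$ satisfying the condition on the past has mean volume at most $Cr_n^dt^{-1}F_{n+2}(L_0t)$. Multiply these bounds and divide by $|B_{n+2}|$. $\quad\blacksquare$

\medskip
{\bf 5.2.} Put $\kappa=d+2$. Fix $0<\alpha<1/4$ and a vector $v$ with $\|v\|\ge1$. Let $\omega_k(v,t)$ be the probability that $X$ enters $r_k(v+B(\alpha))$ at a time $s<\zeta$ with $\mu_s(B(2\alpha r_k))\le t$. Define
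$$
\tau_m(v)=\inf\big\{u_m(\lambda):\ \lambda\ge1,\ p^\lambda\big(r_m(v+B(2\alpha))\big)\ge1/2\big\},
$$
and put $\tau_m(v)=u_m$ if there is no such $\lambda$. The following lemma shows that a direction which is slow at one scale remains slow, up to a power, at all smaller scales.

\begin{lem}\label{slow}
For $k\ge m$ and $t>0$,
$$
\omega_k(v,t)\le C_\alpha2^{\kappa(k-m)}\,t/\tau_m(v).
$$
\end{lem}

{\it Proof}. Let $j=2^{k-m}$ and $\omega=\omega_k(v,t)>0$. For a large constant $A$ depending on $d$ and $\alpha$, we show that $\tau_m(v)\le Aj^\kappa t/\omega$. We may assume that the right side equals $u_m(\lambda)$ for some $\lambda\ge1$. Then, by (\ref{dbl}),
$$
U^\lambda(B(\alpha r_k))\ge c_\alpha Aj^2t/\omega.
$$

Kill the process at $\zeta_\lambda$ and perform successive trials. Each trial starts at the first visit to $B(\alpha r_k)$ after the previous trial, at a point $x$, say. It succeeds if the process enters $x+r_k(v+B(\alpha))$. It is abandoned once it has spent more than time $t$ in $x+B(2\alpha r_k)$. By Lemma \ref{small}, the probability of being killed before spending that much time is at most $\omega/2$. So a trial succeeds with conditional probability at least $\omega/2$.

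Each trial spends at most time $t$ in $B(\alpha r_k)$. Put $N=\lceil8j/\omega\rceil$. The probability that no trial succeeds is at most
$$
(1-\omega/2)^N+\Pb\{\mu_{\zeta_\lambda}(B(\alpha r_k))\le Nt\}\le e^{-4j}+\frac{C_\alpha}{Aj}\le\frac1{2j}.
$$
A success is a visit to $r_k(v+B(2\alpha))$. Repeating this $j$ times by the strong Markov property, we visit $r_m(v+B(2\alpha))$ before $\zeta_\lambda$ with probability at least $1/2$. Thus $\tau_m(v)\le u_m(\lambda)$. $\quad\blacksquare$

\medskip
{\bf 5.3.} Put $\Lambda_n(t)=F_n(t)u_n/t$. By Lemma \ref{small}, $\Lambda_n(t)\le C$. For $0<\eta<1$, call a pair $(n,t)$ an {\it $\eta$-cliff} if
\begin{equation}\label{cliff}
F_{n+j}(2^{-\kappa j-1}t)\le\eta\,2^{-j}F_n(t)\qquad\text{for all }j\ge0.
\end{equation}

\begin{prop}\label{cl}
For each $\eta$ there are $\delta\in(0,1/2)$ and an integer $Q$ with the following property. If $n^*\ge Q$, $0<t^*\le2u_{n^*}$ and $\Lambda_{n^*}(t^*)\le\delta$, then there is an $\eta$-cliff $(n,t)$ with
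$$
n^*-Q\le n\le n^*,\qquad\delta t^*\le t\le C_0u_n,\qquad\Lambda_n(t)\ge\delta.
$$
Here $C_0$ depends only on $d$.
\end{prop}

{\it Proof}. We start from a coarse level and decrease $t$ in steps. If no cliff is met, each step makes one more direction slow. Since finitely many directions suffice, we eventually reach $t^*$ with $\Lambda$ still bounded below, which is impossible.

Fix a power of two $J$ with $2^{-J/2}\le\eta/2$. Put $\alpha=1/(64J)$, and fix a finite $\alpha$-dense subset $\mathcal V$ of the annulus $\{1\le\|v\|\le2\}$. Constants in this proof may depend on $d$ and $\eta$, and those with index $i$ also on $i$. None depends on $Q$ or $\delta$. There will be at most $\card\mathcal V+1$ steps. We can therefore choose $Q$ to exceed the total increase of the level, and choose $\delta$ last. Put $n_0=n^*-Q$.

At step $i$ we have a level $n_i$, a number $t_i$, and a set $\mathcal S_i\subset\mathcal V$ with $i$ elements, such that
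\begin{equation}\label{state}
n_0\le n_i\le n_0+1/c_i,\qquad t^*\le t_i\le2u_{n_i},\qquad\Lambda_{n_i}(t_i)\ge c_i.
\end{equation}
In addition, each $v\in\mathcal S_i$ has a level $m_v\in[n_0,n_i]$ with $\tau_{m_v}(v)\ge c_it_i$. We begin with $t_0=2u_{n_0}$, for which $\Lambda_{n_0}(t_0)\ge1/4$ by Markov's inequality.

{\it Descent}. Let $N$ be a large integer depending on $d,\eta,i$. If the current pair is not an $\eta$-cliff, pass to a pair on the left of (\ref{cliff}) for which that inequality fails. After $k\le N$ such moves from $(n_i,t_i)$ we are at a pair $(n_i+j,2^{-\kappa j-k}t_i)$. By (\ref{dbl}),
$$
C\ge\Lambda_{n_i+j}(2^{-\kappa j-k}t_i)\ge c\,\eta^k2^jc_i.
$$
In particular, $j$ is bounded in terms of $N$ and $c_i$. Also $2^{-\kappa j}t_i\le C_0u_{n_i+j}$, with $C_0$ depending only on $d$. If we meet a cliff, it has all the required properties. Otherwise we reach a pair
\begin{equation}\label{desc}
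n'=n_i+j,\qquad t'=2^{-\kappa j-N}t_i\le C2^{-N}u_{n'},\qquad\Lambda_{n'}(t')\ge c\,c_i\eta^N.
\end{equation}

Write $r=r_{n'}$ and $\varrho=r/(8J)$. Consider the pairs $(v,k)$ with $v\in\mathcal V$ and $\varrho\le r_k\le r$; their number is bounded. Call such a pair {\it fast} if $v\notin\mathcal S_i$ and $\tau_k(v)\le2^{N/2}t'$, and {\it slow} otherwise. For every slow pair,
\begin{equation}\label{om}
\omega_k(v,t')\le C_i2^{-N/2},
\end{equation}
where $C_i$ does not depend on $N$. If $v\notin\mathcal S_i$, this is Lemma \ref{slow} with $m=k$. If $v\in\mathcal S_i$, apply that lemma with $m=m_v$, and note that $k-m_v\le j+C_i$.

{\it Passage through concentric balls}. For $w\in\mathbb R^d$ and $0\le l\le J$, put $a_l=r/2-2l\varrho$, and let $\sigma_l$ be the entrance time of $w+B(a_l)$. Note that $a_J=r/4$. Let
$$
\Gamma_w=\{\sigma_J<\zeta,\ \mu_{\sigma_J}(w+B(3r/4))\le t'\}.
$$
The times $s<\zeta$ with $X_s\in w+B(r/4)$ and $\mu_s(X_s+B(r))\le t'$ have measure at most $t'$, and exist only on $\Gamma_w$. Time reversal and (\ref{desc}) give
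\begin{equation}\label{Gam}
\int\Pb(\Gamma_w)\,dw\ge|B(r/4)|\,F_{n'}(t')/t'\ge c\,c_i\eta^Nr^d/u_{n'}.
\end{equation}

For $l<J$, call the entrance point $x=X_{\sigma_l}$ {\it favorable} if one of the following holds:
\begin{itemize}
\item[(a)] $\|x-w\|\le a_l-\varrho$;
\item[(b)] $\|x+r_kv-w\|\le a_{l+1}+\varrho/8$ for some fast pair $(v,k)$.
\end{itemize}
Suppose that $\Gamma_w$ occurs and $x$ is not favorable. Since (a) fails, the displacement $X_{\sigma_{l+1}}-x$ has length between $\varrho$ and $r$. It therefore lies in $r_k(v+B(\alpha))$ for one of our pairs $(v,k)$. This pair is slow, because $\alpha r_k\le\varrho/8$ and (b) fails. Moreover, the displacement is achieved while spending at most time $t'$ in $x+B(2\alpha r_k)\subset w+B(3r/4)$.

Apply (\ref{om}) at the times $\sigma_0,\ldots,\sigma_{J-1}$, and then (\ref{vol}). The part of $\Gamma_w$ on which no entrance point is favorable contributes to (\ref{Gam}) at most
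$$
C(C_i2^{-N/2})^Jr^d/u_{n'}\le CC_i^J(\eta/2)^Nr^d/u_{n'}.
$$
For large $N$ this is less than half of the right side of (\ref{Gam}). Hence there are an index $l$ and a single reason, either (a) or (b) with a fixed fast pair $(v,k)$, such that
\begin{equation}\label{fav}
\int\Pb\{\sigma_l<\zeta,\ X_{\sigma_l}\text{ is favorable for this reason}\}\,dw\ge c_i'r^d/u_{n'}.
\end{equation}

{\it The next step}. Let $n_{i+1}$ be the level with $r_{n_{i+1}}=\varrho/2$. In case (a) put $s=t^*/L_0$. In case (b) put $s=\max(t^*/L_0,C'\tau_k(v))$, where $C'$ is a large constant. Let $\sigma_w'$ be the entrance time of $w+B(a_l-\varrho)$ if the time spent in $w+B(a_l)$ up to then is at most $s$, and let $\sigma_w'=\infty$ otherwise.

On the event in (\ref{fav}), $\sigma_w'<\zeta$ with conditional probability at least $1/4$. In case (a) this is clear, since $\sigma_w'=\sigma_l$. In case (b), (\ref{desc}) gives $\tau_k(v)<u_k$ for large $N$. So there is $\lambda$ with $u_k(\lambda)\le2\tau_k(v)$ such that the process, restarted at $\sigma_l$ and killed at rate $\lambda$, visits
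$$
X_{\sigma_l}+r_k(v+B(2\alpha))\subset w+B(a_l-\varrho)
$$
with probability at least $1/2$. Its mean sojourn in $w+B(a_l)$ is at most $C\tau_k(v)$. For large $C'$ this sojourn exceeds $s$ with probability at most $1/4$.

For large $N$, (\ref{desc}) and the bound $t^*\le2u_{n^*}$ give $L_0s\le2u_{n_{i+1}}$. We may thus apply Lemma \ref{entr}, with radius $\varrho$, to the times $\sigma_w'$. By (\ref{fav}) it yields
$$
\Lambda_{n_{i+1}}(L_0s)\ge c_{i+1}.
$$
If $L_0s=t^*$, then $\Lambda_{n^*}(t^*)\ge c\,2^{-dQ}c_{i+1}$ by (\ref{dbl}), since $n_{i+1}\le n^*$. This is impossible for small $\delta$.

We are therefore in case (b), and $t_{i+1}:=L_0C'\tau_k(v)>t^*$. For large $N$ we also have $t_{i+1}\le t_i$. Put $\mathcal S_{i+1}=\mathcal S_i\cup\{v\}$ and $m_v=k$. After decreasing $c_{i+1}$, all the conditions of step $i+1$ hold.

Once $\mathcal S_i=\mathcal V$ there are no fast pairs, and the procedure cannot continue. Hence one of the descents meets a cliff. $\quad\blacksquare$

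\section{PACKING MEASURE}

{\bf 6.1.} We can now prove the main result.

\begin{teo}
Let $X$ be a L\'evy process on $\mathbb R^d$ or on a Vilenkin group, with $u_n\to0$.
\begin{itemize}
\item[(i)] If $X$ returns, then $\varphi_n=u_n$ is a correct gauge.
\item[(ii)] If $X$ does not return and $\ell_n(\delta)$ is non-negligible for every $\delta\in(0,1/2)$, then a correct gauge exists.
\item[(iii)] If $X$ does not return and $\ell_n(\delta)$ is negligible for some $\delta\in(0,1/2)$, then no gauge is correct. More precisely, for each gauge $\varphi$, almost surely for all $t>0$,
$$
\pk(X([0,t]))=\begin{cases}0,&\text{if $\varphi_n$ is negligible,}\\ \infty,&\text{otherwise.}\end{cases}
$$
\end{itemize}
\end{teo}

{\it Proof}. Part (i) is Proposition \ref{ret}.

In part (iii), a negligible gauge is covered by Proposition \ref{zero}. Let $\varphi_n$ be non-negligible, and fix $\varepsilon>0$. Put $t_n=\varepsilon\varphi_n$ if $\varepsilon\varphi_n>\ell_n(\delta)$, and $t_n=0$ otherwise. This sequence satisfies (\ref{lin}). It is not negligible, by Lemma \ref{stab} and the inequality $\varepsilon\varphi_n\le\max(t_n,\ell_n(\delta))$. By Proposition \ref{div}, infinitely many $A_n$ occur with positive probability. By Lemma \ref{01}, this probability is 1. Lemma \ref{dens} gives $\pk(X([0,t]))\ge t/(2\varepsilon)$, and $\varepsilon$ is arbitrary.

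We turn to (ii). On a Vilenkin group, the image of $X$ in $G/B_n$ is a Markov chain, and $\mu(B_n)$ is the time spent by the killed chain in its initial state. Therefore
\begin{equation}\label{expo}
F_n(t)=1-e^{-t/u_n},\qquad\ell_n(\delta)=0,
\end{equation}
and case (ii) does not occur. So let $G=\mathbb R^d$.

Fix $\eta$, and take $\delta,Q$ from Proposition \ref{cl}. Whenever $n^*\ge Q$ and $\ell_{n^*}(\delta)>0$, there is $t^*\ge\ell_{n^*}(\delta)/2$ satisfying the inequality in (\ref{ell}). Since $F_n(2u_n)\ge1/2$, we have $t^*\le2u_{n^*}$, and the proposition provides an $\eta$-cliff. Let $t_n$ be the largest $t$ among the cliffs $(n,t)$ so obtained at level $n$, and let $t_n=0$ if there is none. Then (\ref{lin}) holds, $t_n\le C_0u_n$, and
$$
\ell_n(\delta)\le(2/\delta)\max_{0\le j\le Q}t_{n-j}\qquad(n\ge Q).
$$
By Lemma \ref{stab}, $t_n$ is not negligible. Proposition \ref{div} thus gives finite sets $V$ of arbitrarily large levels, each level carrying an $\eta$-cliff $(n,t_n)$, such that the event $\Omega=\bigcup_{n\in V}A_n$ satisfies
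$$
\Pb(\Omega)\ge\frac12\sum_{n\in V}F_n(t_n)^2\ge a(\eta)>0.
$$

Choose such sets $V_1,V_2,\ldots$ successively, each to the right of the previous one, with parameters $\eta_k$ and events $\Omega_k$. Use $\eta=2^{-q}$ until the corresponding probabilities add up to a number in $[1,2]$, and then pass to $q+1$. By Lemma \ref{01}, events depending on sufficiently large levels are uniformly almost independent of any fixed event. So we can also arrange that
$$
\Pb(\Omega_k\mid\Omega_1,\ldots,\Omega_{k-1})\ge\Pb(\Omega_k)/2\quad\text{almost surely.}
$$
By the conditional Borel--Cantelli lemma, infinitely many $\Omega_k$ occur almost surely. On the other hand,
\begin{equation}\label{fin}
\sum_k\eta_k^2\sum_{n\in V_k}F_n(t_n)^2\le4\sum_q4^{-q}<\infty.
\end{equation}

Define
$$
\varphi(r)=\max\Big\{t_n\min\big(1,(r/r_n)^\kappa\big):\ n\in\bigcup_kV_k\Big\}.
$$
Since $t_n\le C_0u_n\to0$, this is a continuous gauge, with $\varphi(2r)\le2^\kappa\varphi(r)$. Infinitely many $A_n$ occur, so Lemma \ref{dens} gives $\pk(X([0,t]))\ge t/2$.

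For the upper bound, fix $\varepsilon>0$, depending only on $d$, such that $L_0\varepsilon\le2^{-2\kappa-1}$ and $\varepsilon2^{-\kappa j}t_n\le u_{n+j+1}$ for all chosen $n$ and all $j\ge0$. In a packing of $R$, the balls with $\mu(x+B_m)>\varepsilon\varphi_m$ contribute at most $\zeta/\varepsilon$. For each remaining ball, choose $n$ realizing the maximum in $\varphi(r_m)$. If $m<n$, shrink the ball to level $n$. It now has a level $n+j$ with $j\ge0$, weight $2^{-\kappa j}t_n$, and mass at most $\varepsilon2^{-\kappa j}t_n$.

By Lemma \ref{one} and (\ref{cliff}), the total weight of the balls with given $n\in V_k$ and $j$ is bounded, for all packings at once, by a random variable of mean at most
$$
CF_{n+j+2}(2^{-\kappa(j+2)-1}t_n)^2\le C\eta_k^2\,4^{-j}F_n(t_n)^2.
$$
These bounds are summable by (\ref{fin}). Hence $P_0(R)<\infty$ almost surely. $\quad\blacksquare$

\medskip
Combining the theorem with (\ref{expo}), we obtain the answer for totally disconnected groups.

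\begin{cor}
A L\'evy process on a Vilenkin group, with $u_n\to0$, has a correct packing gauge if and only if it returns. If it does not return, the test in Theorem 1(iii) holds for every gauge.
\end{cor}

{\bf 6.2.} In many cases (\ref{neg}) reduces to an ordinary series.

\begin{lem}\label{ser}
Suppose that $u_n(\lambda)\asymp(\lambda+1/u_n)^{-1}$ uniformly in $\lambda\ge1$ and large $n$. Then a gauge is negligible if and only if
$$
\sum_n(\varphi_n^2-\varphi_{n+1}^2)\,u_n^{-2}<\infty.
$$
\end{lem}

{\it Proof}. Put $m(t)=\max\{n:\varphi_n\ge t\}$ and $m_k=m(2^{-k})$. The series equals $2\int_0^{\varphi_0}t\,u_{m(t)}^{-2}\,dt$. By monotonicity it converges together with $\sum_k(2^{-k}/u_{m_k})^2$.

If this sum is finite, use the pairs $(m_k,2^k)$. We have $\rho_{m_k}(2^k)\le2^{-k}/u_{m_k}$. If $2^{-k}\le\varphi_n<2^{1-k}$ with $k$ large, then $n\le m_k$ and $1/u_n\le2^k$, so $u_n(2^k)\ge c\varphi_n$. Thus the gauge is negligible.

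Conversely, if a pair $(m,\lambda)$ in (\ref{neg}) serves the level $m_k$, then $2^{-k}\le1/\lambda$ and $u_{m_k}\ge u_m$. All such $k$ together contribute at most $C(\lambda u_m)^{-2}$. This is at most $C\rho_m(\lambda)^2$ once $\rho_m(\lambda)$ is small. $\quad\blacksquare$

\medskip
Consider first the stable-like process $X_S$ of index $\alpha>0$ from Ref. 5. It is built from a strictly increasing sequence $K_1\subset K_2\subset\ldots$ of finite extensions of a local field $K_1$ of characteristic zero. Let $q$ be the residue field cardinality of $K_1$, let $N_n=[K_n:K_1]$, and let $\|\cdot\|$ be the extension of the normalized absolute value of $K_1$.

We use the following facts from Sections 2 and 3 of Ref. 5. The process lives on a compact group $S$ with a basic chain of subgroups $S_n$ of index $q^{nN_n}$. The dual of $S$ is $(\bigcup K_n)/\{\|\xi\|\le1\}$, and the exponent is $\Psi(\xi)=\|\xi\|^\alpha$ on the non-zero classes. The classes of elements $\xi\in K_n$ with $\|\xi\|\le q^n$ annihilate $S_n$. This last fact is the first paragraph of the proof of Proposition 1 there, which does not use tame ramification. We take $B_n=S_n$.

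\begin{cor}
For an arbitrarily ramified sequence of extensions and any gauge, $\pk(X_S([0,t]))$ is almost surely $0$ or $\infty$, according as $\sum_n(q^{\alpha n}\varphi_n)^2$ converges or diverges.
\end{cor}

{\it Proof}. There are $q^{nN_n}$ classes of the kind just described, so they form the whole annihilator of $S_n$. Hence $u_n(\lambda)$ is the average of $(\lambda+\Psi)^{-1}$ over them. For $0\le j\le n$, the proportion with $\|\xi\|\le q^{n-j}$ is $q^{-jN_n}$. Since $N_n\to\infty$, for large $n$ we get
$$
u_n(\lambda)\asymp(\lambda+q^{\alpha n})^{-1},
$$
and the average of $(1+\Psi)^{-2}$ is $O(q^{-2\alpha n})$. The probability of visiting $S_n$ during $[\varepsilon,\zeta)$ equals $\Eb(\mu-\mu_\varepsilon)(S_n)/u_n$. The numerator is the average of $e^{-\varepsilon(1+\Psi)}/(1+\Psi)\le\varepsilon^{-1}(1+\Psi)^{-2}$, so this probability tends to $0$. Thus $X_S$ does not return. Apply Corollary 1 and Lemma \ref{ser}, and sum by parts. $\quad\blacksquare$

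\medskip
{\bf 6.3.} Now let $X$ be a rotation invariant process in $\mathbb R^d$, with Gaussian covariance $\sigma^2I$ and L\'evy measure $\Pi$. Put $\overline\Pi(r)=\Pi\{\|x\|>r\}$, and consider Pruitt's function$^{(9)}$
$$
h(r)=\sigma^2r^{-2}+\int\min(1,\|x\|^2r^{-2})\,\Pi(dx).
$$

\begin{cor}
A rotation invariant L\'evy process in $\mathbb R^d$, $d\ge3$, which is not compound Poisson, has a correct packing gauge if and only if
\begin{equation}\label{iso}
\liminf_{r\to0}\overline\Pi(r)/h(r)=0.
\end{equation}
If (\ref{iso}) fails, $\pk(X([0,t]))$ is almost surely $0$ or $\infty$, according as $\sum_n(\varphi_n^2-\varphi_{n+1}^2)h(r_n)^2$ converges or diverges.
\end{cor}

{\it Proof}. The function $h$ is non-increasing, $h(0+)=\infty$, and $r^2h(r)$ is non-decreasing. Averaging over rotations shows that the exponent satisfies $\Psi(\xi)\asymp h(1/\|\xi\|)$. By Fourier inversion,
$$
\int e^{-\|x-w\|^2/4r^2}U^\lambda(dx)=\pi^{-d/2}\int e^{-\|\xi\|^2}\,\frac{\cos(\xi\cdot w/r)}{\lambda+\Psi(\xi/r)}\,d\xi.
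$$
For $w=0$ the left side is comparable to $U^\lambda(B(r))$, by (\ref{dbl}). Since $\|\xi\|^{-2}$ is locally integrable, we obtain $u_n(\lambda)\asymp(\lambda+h(r_n))^{-1}$.

For $w\ne0$, replace the cosine by its spherical mean. By (\ref{hit}) and dominated convergence, $p(w+B(r))\to0$ as $\|w\|/r\to\infty$, uniformly in $r$. As $\Pb\{X_\varepsilon=0\}=0$ for almost every $\varepsilon$, the process does not return.

Suppose that (\ref{iso}) fails. Fix $M>1$ such that $p(w+B(r))\le1/2$ for $\|w\|\ge Mr$. By symmetry, the first jump longer than $Mr_n$ lands at distance at least $Mr_n$ from $0$ with conditional probability at least $1/2$. Therefore
$$
F_n(t)\ge\tfrac14\big(1-e^{-t\overline\Pi(Mr_n)}\big)\ge c\min(1,t/u_n)
$$
for large $n$, where $c$ depends on $X$. So $\ell_n(\delta)=0$ for small $\delta$ and large $n$. Theorem 1(iii) and Lemma \ref{ser} apply.

Suppose that (\ref{iso}) holds. Fix $\varepsilon\in(0,1)$ and $M>1$. For small $r$, choose $n$ with $Mr\le r_n<2Mr$, and put $t=\varepsilon/h(r_n)$. Then $th(r)\le4M^2\varepsilon$ and $t/u_n\asymp\varepsilon$. Removing the jumps longer than $r$ leaves a martingale $Y$ with
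$$
\Eb\|Y_{2t}\|^4\le Cr^4\big((th(r))^2+th(r)\big).
$$
If $\mu(B_n)\le t$, then before time $2t$ either the process is killed, or it makes a jump longer than $r$, or $Y$ leaves $B_n$. Doob's inequality gives
$$
F_n(t)\le C\varepsilon\Big(\frac1{h(r_n)}+M^2\frac{\overline\Pi(r)}{h(r)}+\varepsilon+M^{-2}\Big).
$$
Given $\delta$, choose $\varepsilon$ small and $M$ large, and let $r\to0$ along a sequence realizing (\ref{iso}). We find that $\limsup\ell_n(\delta)/u_n>0$. By Lemma \ref{stab}, Theorem 1(ii) applies. $\quad\blacksquare$

\medskip
Planar Brownian motion shows why Theorem 1 asks for $\ell_n(\delta)$ to be non-negligible and not merely positive. After first entering $w+B_{n-1}$, the path reaches $w+B_n$ within time $4^{-n}$ with probability at least $c$. Lemma \ref{entr} and (\ref{vol}) then give $\ell_n(\delta)=O(4^{-n})$ for small $\delta$. Since $u_n\asymp n4^{-n}$, we have $\sum(\ell_n(\delta)/u_n)^2<\infty$. Thus case (iii) holds, in agreement with Ref. 6.

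\section*{REFERENCES}

\begin{enumerate}
\item Evans, S. N. (1989). Local properties of L\'evy processes on a totally disconnected group. {\it J. Theor. Probab.} {\bf 2}, 209--259.
\item Fristedt, B. E. and Taylor, S. J. (1992). The packing measure of a general subordinator. {\it Probab. Theory Relat. Fields} {\bf 92}, 493--510.
\item Khoshnevisan, D., Schilling, R. L., and Xiao, Y. (2012). Packing dimension profiles and L\'evy processes. {\it Bull. London Math. Soc.} {\bf 44}, 931--943.
\item Khoshnevisan, D. and Xiao, Y. (2008). Packing dimension of the range of a L\'evy process. {\it Proc. Amer. Math. Soc.} {\bf 136}, 2597--2607.
\item Kochubei, A. N. (2001). Hausdorff measure for a stable-like process over an infinite extension of a local field. arXiv:math/0107156.
\item Le Gall, J.-F. and Taylor, S. J. (1987). The packing measure of planar Brownian motion. In {\it Seminar on Stochastic Processes 1986}, Birkh\"auser, Boston, pp. 139--147.
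\item Mattila, P. (1995). {\it Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, Cambridge.
\item Pruitt, W. E. (1969). The Hausdorff dimension of the range of a process with stationary independent increments. {\it J. Math. Mech.} {\bf 19}, 371--378.
\item Pruitt, W. E. (1981). The growth of random walks and L\'evy processes. {\it Ann. Probab.} {\bf 9}, 948--956.
\item Rezakhanlou, F. and Taylor, S. J. (1988). The packing measure of the graph of a stable process. {\it Ast\'erisque} {\bf 157--158}, 341--362.
\item Taylor, S. J. (1986). The use of packing measure in the analysis of random sets. In {\it Stochastic Processes and Their Applications}, Lect. Notes Math. Vol. 1203, Springer, Berlin, pp. 214--222.
\item Taylor, S. J. and Tricot, C. (1985). Packing measure, and its evaluation for a Brownian path. {\it Trans. Amer. Math. Soc.} {\bf 288}, 679--699.
\item Xiao, Y. (2004). Random fractals and Markov processes. In {\it Fractal Geometry and Applications: A Jubilee of Beno\^\i t Mandelbrot}, Proc. Sympos. Pure Math. Vol. 72, Part 2, American Mathematical Society, Providence, pp. 261--338.
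\end{enumerate}
\end{document}
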